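# A direct proof of the pure infinite simplicity criterion for Leavitt path algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Abrams–Aranda Pino characterization of purely infinite simple Leavitt path algebras directly from the defining relations. Sufficiency follows from one observation about prefixes of paths, which gives an explicit solution of $axb=y$. Necessity is read off from the action of the algebra on paths. The proof uses no simplicity theorem, reduction theorem, uniqueness theorem or Morita theory. One further paragraph extends it from row-finite graphs to arbitrary graphs.

## 1. Introduction

Let $K$ be a field, let $E=(E^0,E^1,r,s)$ be a directed graph with $E^0\neq\emptyset$, and let $L=L_K(E)$ be its Leavitt path algebra. An idempotent $\varepsilon\in L$ is *infinite* if the right module $\varepsilon L$ is isomorphic to a proper direct summand of itself. The ring $L$ is *purely infinite simple* if it is simple and every nonzero right ideal contains an infinite idempotent.

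**Theorem.** *$L$ is purely infinite simple if and only if*

* (i) *the only hereditary saturated subsets of $E^0$ are $\emptyset$ and $E^0$;*
* (ii) *every cycle has an exit;*
* (iii) *every vertex connects to a cycle.*

*In that case, for all $x,y\in L$ with $x\ne0$ there are $a,b\in L$ with $axb=y$.*

### Previous proofs

For countable row-finite graphs the theorem is due to Abrams and Aranda Pino [2, Theorem 11]. It is the algebraic analogue of results on graph C\*-algebras [8, 12]. Their proof uses the simplicity theorem of [1], a degree-lowering procedure that turns a nonzero element into a vertex, and a count of closed simple paths. It also uses a characterization of purely infinite simple rings obtained from Morita theory and [5]. Infinite emitters were admitted in [3].

The simplest route known to me is the now standard one, presented for arbitrary graphs in [4, Theorem 3.1.10]. Its final deduction is short, but it rests on three earlier results:

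* the Reduction Theorem [4, Theorem 2.2.11], due to Aranda Pino, Martín Barquero, Martín González and Siles Molina (see [7]);
* the Simplicity Theorem [4, Theorem 2.9.1];
* the structure of the algebras of acyclic graphs.

The later proof for ultragraphs [14] uses the analogues of the same three results. There are also other proofs of the Simplicity Theorem, through partial skew group rings [11] and graded ring theory [13]. These rely on general simplicity criteria for such rings.

### What is new

The theorem is known. The contribution is a proof that neither quotes those three results nor first reproves them.

| Task | Standard route | This proof |
|---|---|---|
| Sufficiency | Reduce $x$ in stages to a vertex or a polynomial in a cycle; then treat simplicity and pure infiniteness | One identity, (3), giving a formula for $a,b$ with $axb=y$ |
| Necessity of (i) | Construct a quotient graph and a homomorphism to its algebra | Faithfulness of the action on paths |
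| Necessity of (ii) | Identify a corner with $K[t,t^{-1}]$ | The same faithfulness |
| Existence of a cycle | Write $L$ as a direct limit of algebras of finite acyclic graphs | A finite acyclic graph has finitely many paths |

The main saving comes from using (iii) at the start. The Reduction and Simplicity Theorems cannot assume (iii), so their proofs must handle whichever closed paths occur in $x$. With (iii), we walk to a cycle and use that one cycle to separate all the terms of $x$ at once. The same paths form an infinite orthogonal family, which turns a sum of products into a single product.

### Credit for the ideas

Words consisting of a long power followed by a different letter go back to Cuntz [10], and related "nonreturning" paths are standard in proofs of uniqueness theorems. Collapsing a sum by an orthogonal family is done in [2], there with a second, separately constructed family. Removing ghost edges by right multiplication is standard (see [4, 7]). That the vertices in an ideal form a hereditary saturated set is from [1]. The modules below are those of Chen [9] (see also [6]), and the link between (i) and cofinality is in [8]. Everything we need is proved here.

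## 2. Definitions and the action on paths

A vertex is *regular* if it emits a finite nonzero number of edges, and a *sink* if it emits none. The graph is *row-finite* if every vertex is regular or a sink.

A *path* is a vertex (of length $0$) or a sequence of edges $p=e_1\cdots e_n$ with $r(e_i)=s(e_{i+1})$. Its length is written $|p|$. We call $p$ a *prefix* of $q$ if $q=pq'$ for some path $q'$. A vertex $v$ *connects to* $w$ if there is a path from $v$ to $w$.

A *cycle* is a closed path $e_1\cdots e_n$, $n\geq1$, whose edges have distinct sources. An *exit* is an edge $f$ with $s(f)=s(e_i)$ and $f\ne e_i$ for some $i$. A set $H\subseteq E^0$ is *hereditary* if $s(e)\in H$ implies $r(e)\in H$. It is *saturated* if it contains every regular vertex $v$ with $r(s^{-1}(v))\subseteq H$.

The $K$-algebra $L$ is generated by pairwise orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1$, subject to
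$$s(e)e=e=e\,r(e),\qquad r(e)e^*=e^*=e^*s(e),$$
$$\text{(CK1)}\quad e^*f=\delta_{ef}\,r(e),\qquad\qquad \text{(CK2)}\quad v=\sum_{s(e)=v}ee^*\quad(v\text{ regular}).$$
Put $v^*=v$ and $(e_1\cdots e_n)^*=e_n^*\cdots e_1^*$. Cancelling by (CK1), we get for paths $p,q$
$$p^*q=\begin{cases}q'&\text{if }q=pq',\\ (p')^*&\text{if }p=qp',\\ 0&\text{if neither is a prefix of the other.}\end{cases}\tag{1}$$
Hence $L$ is spanned by the products $pq^*$, and each $x\in L$ is the finite sum $\sum_v xv$. The relations are homogeneous for $\deg v=0$, $\deg e=1$, $\deg e^*=-1$, so $L$ is $\mathbb Z$-graded.

A *boundary path* is an infinite path $e_1e_2\cdots$ or a finite path ending at a nonregular vertex. If $H$ is saturated, every regular vertex outside $H$ emits an edge ending outside $H$. Following such edges, forever or until a nonregular vertex is reached, shows:

> **(A)** If $H$ is saturated and $v\notin H$, then some boundary path starts at $v$ and has no vertex in $H$.

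Let $V$ be the vector space with the boundary paths as a basis. Define
$$v\cdot\xi=\xi\ \text{ if }s(\xi)=v,\qquad e\cdot\xi=e\xi\ \text{ if }s(\xi)=r(e),\qquad e^*\cdot e\xi=\xi,$$
and let each generator kill all other basis elements. These operators satisfy the defining relations. For (CK2), note that a boundary path starting at a regular vertex $v$ begins with exactly one edge of $s^{-1}(v)$. The other relations are immediate.

Thus $V$ is a left $L$-module. By (A) with $H=\emptyset$, each vertex acts nontrivially. So **every vertex is nonzero in $L$**, and in particular $L\neq0$.

## 3. Sufficiency

**Lemma.** *Let $c$ be a cycle starting at $w$, and let $f$ be an edge with source $w$ that does not occur in $c$. Let $p_1,\dots,p_l$ be distinct paths ending at $w$, all of length less than $N$. Put $t_n=c^{nN}f$ for $n\ge1$. Then*
$$(p_it_m)^*(p_jt_n)=\delta_{ij}\,\delta_{mn}\,r(f).$$

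*Proof.* By (1) and symmetry, it suffices to show that if $p_it_m$ is a prefix of $p_jt_n$, then $i=j$ and $m=n$. The path $p_it_m$ ends with an $f$ in a position greater than $N$. In $p_jt_n$, the only $f$ in a position greater than $N$ is the last edge. So the two paths are equal. Comparing lengths gives $|p_i|-|p_j|=(n-m)N|c|$. The left side has absolute value less than $N$, so $m=n$, and then $p_i=p_j$. ∎

Assume (i)–(iii), and let $0\ne x\in L$. We first take $E$ to be row-finite, as in [2]. This is used only to obtain (2), and Section 5 removes it.

**Step 1: remove the ghost edges.** Write $x$ as a linear combination of products $\alpha\beta^*$, where $\alpha,\beta$ are paths and $|\beta|\le d$. By (iii) there are no sinks. So $d$ applications of (CK2) give, for each vertex $v$,
$$v=\sum_{s(q)=v,\ |q|=d}qq^*.$$
Since some $xv$ is nonzero, $xq\ne0$ for some path $q$ of length $d$. By (1), each $\alpha\beta^*q$ is zero or a path ending at $r(q)$. Collecting terms,
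$$xq=\sum_{i=1}^lk_ip_i,\qquad l\ge1,\quad k_i\in K\setminus\{0\},\quad p_i\text{ distinct paths ending at }r(q).\tag{2}$$

**Step 2: separate the terms.** An equation of the form (2) keeps that form when one path is appended to $q$ and to all the $p_i$. By (iii) and (ii), we may therefore assume that $w=r(q)$ is the source of an exit $f$ of a cycle $c$. Let $c$ start at $w$. Only one edge of $c$ has source $w$, so $f$ does not occur in $c$. With $u=r(f)$ and $N>\max_i|p_i|$, the Lemma gives
$$(p_1t_m)^*\;x\;(qt_n)=\delta_{mn}\,k_1u\qquad(m,n\ge1).\tag{3}$$

**Step 3: solve $axb=y$.** The vertices in the ideal $LuL$ form a hereditary set, because $r(e)=e^*s(e)e$. They form a saturated set, because $v=\sum_{s(e)=v}e\,r(e)\,e^*$ for regular $v$. This set contains $u$, so it is $E^0$ by (i). Hence $LuL=L$.

Given $y\in L$, write it as a finite sum $y=\sum_n a_nub_n$, and put
$$a=k_1^{-1}\sum_m a_m(p_1t_m)^*,\qquad b=\sum_n qt_nb_n .$$
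By (3), $axb=y$. In particular, $L$ is simple.

**Step 4: find an infinite idempotent in $xL$.** Since $c^*c=w$, the element $cc^*\in wLw$ is idempotent, and left multiplication by $c$ is an isomorphism from $wL$ onto the first summand of
$$wL=cc^*L\oplus(w-cc^*)L.$$
The second summand is nonzero, because $f^*(w-cc^*)f=u\neq0$. So $w$ is infinite.

By Step 3, choose $a,b$ with $axb=w$. Replacing them by $wa$ and $bw$, we may assume $a=wa$ and $b=bw$. Then $\varepsilon=xba\in xL$ is idempotent. Left multiplications by $a$ and by $xb$ are mutually inverse isomorphisms between $\varepsilon L$ and $wL$, so $\varepsilon$ is infinite. Since $x\ne0$ was arbitrary, every nonzero right ideal contains an infinite idempotent. ∎

## 4. Necessity

Let $E$ be any graph, and suppose $L$ is purely infinite simple.

Let $\xi$ be a boundary path. The annihilator of the submodule $L\xi\subseteq V$ is an ideal not containing $s(\xi)$, so it is zero. Thus $L\xi$ is faithful, and so is $V$.

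The module $L\xi$ is spanned by the nonzero elements $pq^*\cdot\xi$. These are the paths $p\eta$ with $\xi=q\eta$. A vertex $v$ is nonzero in $L$, so it cannot kill all of them, and one of them starts at $v$. Therefore:

> **(B)** Every vertex connects to a vertex of every boundary path.

**Proof of (i).** Let $H\ne E^0$ be hereditary and saturated. By (A), some boundary path avoids $H$. By (B), every vertex connects to a vertex outside $H$. Since $H$ is hereditary, $H=\emptyset$.

**Proof of (ii).** Suppose a cycle $c$ starting at $w$ has no exit. Then $c^\infty=ccc\cdots$ is the only boundary path starting at $w$. Both $c$ and $w$ fix $c^\infty$ and kill every other boundary path. Since $V$ is faithful, $c=w$ in $L$. This is impossible, because $w$ is nonzero of degree $0$ and $c$ has degree $|c|>0$.

**Proof of (iii).** If $E$ has a cycle $c$, then (iii) is (B) applied to $c^\infty$. So suppose $E$ has no cycle.

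By hypothesis there are an idempotent $\varepsilon$ and an endomorphism $\varphi$ of $\varepsilon L$ that is injective but not surjective. The map $\varphi$ is left multiplication by $b=\varphi(\varepsilon)$. Choose a finite subgraph $F$ containing the vertices and edges in an expression for $b$. By (1), all powers of $b$ lie in the span of the products $pq^*$ with $p,q$ paths in $F$. A finite graph without cycles has only finitely many paths. Hence
$$W=\operatorname{span}_K\{\varepsilon,b,b^2,\dots\}\subseteq\varepsilon L$$
is finite-dimensional. The injective linear map $\varphi$ sends $W$ into itself, and therefore onto itself. So the image of $\varphi$ contains $\varepsilon$, and hence all of $\varepsilon L$. This is a contradiction. ∎

This completes the proof of [2, Theorem 11].

## 5. Arbitrary graphs

Countability was never used, and row-finiteness was used only to obtain (2). We now obtain (2) for any graph and any $x\neq0$.

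Let $d$ be as in Step 1. Start with a vertex $q$ such that $xq\ne0$, and lengthen $q$ one edge at a time, keeping $xq\ne0$. If $q$ reaches length $d$, then (2) follows as before. If $v=r(q)$ is regular, (CK2) supplies the next edge. If $v$ is not regular, use (1) to write
$$xq=z+\sum_{e\in S}z_ee^*,$$
where $S\subseteq s^{-1}(v)$ is finite, $z_e\in L$, and $z$ is a linear combination of paths ending at $v$.

* If $z=0$, then $xq=\sum_{e\in S}xqee^*$ by (CK1), so some $e\in S$ serves as the next edge.
* If $z\ne0$ and $v$ is a sink, then $xq=z$ already has the form (2).
* If $z\neq0$ and $v$ emits infinitely many edges, choose $g\in s^{-1}(v)\setminus S$. Then $x(qg)=zg$ has the form (2).

This proves the Theorem for all graphs. ∎

**Remark.** The Simplicity Theorem, which says that $L$ is simple if and only if (i) and (ii) hold, is a by-product. The proofs of (i) and (ii) in Section 4 used only simplicity. Conversely, assume (i) and (ii), let $x\ne0$, and take $q$ as in (2). If $r(q)$ connects to a cycle, Step 2 applies. If it does not, there is no closed path of positive length at $r(q)$. Then no $p_i$ is a prefix of another, and $p_1^*xq=k_1r(q)$. In both cases $LxL$ contains a vertex, so $LxL=L$ by the first paragraph of Step 3.

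## References

1. G. Abrams, G. Aranda Pino, *The Leavitt path algebra of a graph*, J. Algebra 293 (2005), 319–334. arXiv:math/0509494.
2. G. Abrams, G. Aranda Pino, *Purely infinite simple Leavitt path algebras*, J. Pure Appl. Algebra 207 (2006), 553–563. arXiv:math/0509496.
3. G. Abrams, G. Aranda Pino, *The Leavitt path algebras of arbitrary graphs*, Houston J. Math. 34 (2008), 423–442.
4. G. Abrams, P. Ara, M. Siles Molina, *Leavitt Path Algebras*, Lecture Notes in Math. 2191, Springer, 2017.
5. P. Ara, K. R. Goodearl, E. Pardo, *$K_0$ of purely infinite simple regular rings*, K-Theory 26 (2002), 69–100.
6. P. Ara, K. M. Rangaswamy, *Finitely presented simple modules over Leavitt path algebras*, J. Algebra 417 (2014). arXiv:1311.4332.
7. G. Aranda Pino, D. Martín Barquero, C. Martín González, M. Siles Molina, *Socle theory for Leavitt path algebras of arbitrary graphs*, Rev. Mat. Iberoam. 26 (2010). arXiv:0802.1198.
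8. T. Bates, D. Pask, I. Raeburn, W. Szymański, *The C\*-algebras of row-finite graphs*, New York J. Math. 6 (2000), 307–324.
9. X.-W. Chen, *Irreducible representations of Leavitt path algebras*, Forum Math. 27 (2015), 549–574.
10. J. Cuntz, *Simple C\*-algebras generated by isometries*, Comm. Math. Phys. 57 (1977), 173–185.
11. D. Gonçalves, J. Öinert, D. Royer, *Simplicity of partial skew group rings and maximal commutativity*, arXiv:1306.4648.
12. A. Kumjian, D. Pask, I. Raeburn, *Cuntz–Krieger algebras of directed graphs*, Pacific J. Math. 184 (1998), 161–174.
13. P. Lundström, J. Öinert, *Simplicity of Leavitt path algebras via graded ring theory*, arXiv:2211.10233.
14. T. G. Nam, N. D. Nam, *Purely infinite simple ultragraph Leavitt path algebras*, arXiv:2007.08144.
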